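\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{amssymb,amsthm,mathtools}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}

\title{The dihedral genus without the homotopy ribbon hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F\subset B^4$ be a locally flat surface over which a Fox $p$-coloring of its boundary extends. Cahn and Kjuchukova bounded the genus of $F$ from below using the signature of its dihedral cover, provided that $F$ is homotopy ribbon. Their bound follows by averaging a family of inequalities, one for each nontrivial $p$-th root of unity $\omega$. We show that the inequality for $\omega$ holds for all locally flat surfaces if and only if the order of $\omega$ is a prime power. For every other order it fails by arbitrarily large amounts. We remove the homotopy ribbon hypothesis from the original bound when $p$ is a prime power, and from the criterion for its sharpness for all odd $p$. When $p$ is not a prime power, we obtain knots whose four-genus, dihedral genus and homotopy ribbon dihedral genus are finite and arbitrarily far apart. This answers two questions of Cahn and Kjuchukova.
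\end{abstract}

\maketitle

\section{Introduction}

A surface $F\subset B^4$ bounded by a knot $K$ is \emph{homotopy ribbon} if $\pi_1(S^3-K)\to\pi_1(B^4-F)$ is onto. The first homology of a cover branched along such a surface comes from the boundary, and this turns the signature of the cover into a lower bound for the genus. For a general locally flat surface there is no such control. We study how much of the bound survives in the case of dihedral covers.

Let $p\geq3$ be odd and let $\rho$ be a $p$-coloring of $K$. The \emph{dihedral genus} $g_p(K,\rho)$ is the least genus of a locally flat oriented surface over which $\rho$ extends. Allowing only homotopy ribbon surfaces gives $\mathfrak g_p(K,\rho)$. The main theorem of Cahn and Kjuchukova \cite[Theorem~1]{CK} says that if $\rho$ extends over a homotopy ribbon surface $F$, then
\begin{equation}\label{CKbound}
g(F)\geq\frac{|\Xi_p(K,\rho)|-\rk H_1(M)}{p-1}-\frac12 ,
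\end{equation}
with equality when the associated singular cover of $S^4$ is a definite manifold. Here $-\Xi_p(K,\rho)$ is the signature of the irregular dihedral cover of $B^4$ branched along $F$, and $M$ is the boundary of that cover. Write $g_p(K)$ and $\mathfrak g_p(K)$ for the minima over all colorings, and $g_4(K)$ for the topological four-genus. For square-free $p$, the following are asked in \cite{CK}.

{\bf Question 1.} Does $g_4(K)=g_p(K)$ for every $p$-colorable knot?

{\bf Question 2.} Does $g_p(K)=\mathfrak g_p(K)$ for every $p$-colorable knot?

Both terms in \eqref{CKbound} split into contributions $\xi_\omega$ and $\eta_\omega$, indexed by the $p$-th roots of unity $\omega\neq1$. For homotopy ribbon surfaces, the argument of Casson and Gordon \cite{CG} gives
\begin{equation}\label{fine}
g(F)\geq\frac{|\xi_\omega(K,\rho)|-\eta_\omega(K,\rho)-1}{2}
\end{equation}
for each $\omega$, and \eqref{CKbound} follows by averaging. We prove that \emph{inequality \eqref{fine} holds for all colored knots and all locally flat colored surfaces if and only if the order of $\omega$ is a prime power}.

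Theorem~\ref{bound} contains the positive half. It also removes the homotopy ribbon hypothesis from \eqref{CKbound} when $p$ is a prime power, weakens that hypothesis for all other $p$, and removes it from the sharpness criterion for all $p$. Theorem~\ref{failure}, which takes most of the work, is the negative half. In Theorem~\ref{gaps} we combine the two and answer both questions in the negative, for example for $p=15$. Kjuchukova and Orr \cite{KO} determined when $g_p(K,\rho)$ is finite, so Question~1 was known to fail through infinite values. In our examples all three genera are finite.

We do not decide whether the averaged inequality \eqref{CKbound} holds for every locally flat surface when $p$ is not a prime power. Theorem~\ref{bound} restricts the possible counterexamples, and Theorem~\ref{failure} shows that a proof cannot treat the characters one at a time.

The invariant $\Xi_p$ comes from \cite{Kj}, and it was used as a homotopy ribbon obstruction in \cite{GKS}. For characters of prime power order, Casson and Gordon \cite{CG} and Gilmer \cite{Gi} handle non-ribbon surfaces by passing to infinite cyclic covers. We instead change the extension of the character over the four-manifold, which loses nothing in the constants. For characters of other orders, Mati\'c \cite{Ma} and Ruberman \cite{Ru} obtained constraints on smooth rational homology cobordisms by gauge theory, in contrast with the high-dimensional constructions of Cappell and Ruberman \cite{CR}. Those results correspond to genus zero. Our examples have large genus, and we make no claim that they are smoothable. We build them by stabilizing and then cancelling hyperbolic summands with Freedman's theorem, a strategy used for surfaces with cyclic group by Lee and Wilczy\'nski \cite{LW}.

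The theorems are stated in Section~\ref{statements}. Section~\ref{construction} contains the construction, and Section~\ref{proofs} the proofs of the theorems. Manifolds are topological, compact and oriented. Surfaces are connected, oriented and locally flat.

\section{Dihedral signatures and the main theorems}\label{statements}

\subsection{Colored surfaces and their covers}

A \emph{$p$-coloring} of $K$ is a surjection $\rho\colon\pi_1(S^3-K)\to D_p$ onto the dihedral group of order $2p$. A \emph{colored surface} for $(K,\rho)$ is a surface $F\subset B^4$ with boundary $K$, together with an extension of $\rho$ to $\pi_1(B^4-F)$. For $d\mid p$, let $X_d$ be the $d$-fold irregular cover of $B^4$ branched along $F$ which is determined by $D_p\to D_d$. Thus $X_1=B^4$. Put $X=X_p$ and $M=\partial X$. As in \cite{CK}, we have $\Xi_p(K,\rho)=-\sigma(X)$.

Let $W$ be the double cover of $B^4$ branched along $F$, and let $\Sigma=\partial W$. The coloring induces a homomorphism $\varphi\colon\pi_1(W)\to\Z/p$ which is onto on $\pi_1(\Sigma)$. For $\omega^p=1$, we write $H_*(W;\omega)$ for complex homology twisted by the character $\omega^\varphi$, and $\sigma_\omega(W)$ for the signature of the Hermitian intersection form on $H_2(W;\omega)$. For $\omega\neq1$ set
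$$\xi_\omega(K,\rho)=-\sigma_\omega(W),\qquad \eta_\omega(K,\rho)=\dim H_1(\Sigma;\omega).$$

\subsection{The main theorems}

A group is \emph{large} if a subgroup of finite index maps onto a nonabelian free group.

\begin{thm}\label{bound}
Let $p\geq3$ be odd and let $F$ be any colored surface for a $p$-colored knot $(K,\rho)$.

(A) Inequality \eqref{fine} holds whenever the order of $\omega\neq1$ is a prime power. If $F$ is homotopy ribbon, it holds for all $\omega\neq1$.

(B) If $p$ is a prime power, then \eqref{CKbound} holds, so that
$$g_p(K,\rho)\geq\frac{|\Xi_p(K,\rho)|-\rk H_1(M)}{p-1}-\frac12 .$$
For arbitrary $p$, inequality \eqref{CKbound} holds if $H_1(X_d,\partial X_d;\Q)=0$ for some $d\mid p$ such that $p/d$ is $1$ or a prime power. It also holds if $\pi_1(B^4-F)$ is not large.

(C) For arbitrary $p$, suppose that the intersection form on $H_2(X;\Q)$ is definite. Then $H_1(X,M;\Q)=0$, equality holds in \eqref{CKbound}, and $g(F)=g_p(K,\rho)$.
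\end{thm}

A homotopy ribbon surface satisfies the homological condition in (B) for every $d$. In (C), neither $F$ nor the surfaces competing with it are assumed to be homotopy ribbon, and $M$ need not be $S^3$.

\begin{thm}\label{failure}
Let $p$ be odd and let $\omega\neq1$ be a $p$-th root of unity whose order is not a prime power. For every $r\geq1$ there is a $p$-colored knot $(K,\rho)$ such that $M$ is a rational homology sphere, so that $\eta_\omega(K,\rho)=0$, and
$$g_p(K,\rho)\leq\frac{|\xi_\omega(K,\rho)|-1}{2}-r .$$
\end{thm}

{\bf Remark.} Under boundary connected sum of colored surfaces, $\xi_\omega$ and $\eta_\omega+1$ are additive. Summing copies of one example therefore makes \eqref{fine} fail by an amount proportional to the genus.

\begin{thm}\label{gaps}
Let $p\geq3$ be odd and not a prime power. For every $r\geq1$ there is a knot $K$, with a unique $p$-coloring up to automorphisms of $D_p$, such that
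$$g_4(K)\leq1,\qquad g_p(K)\geq r,\qquad g_p(K)+r\leq\mathfrak g_p(K)<\infty .$$
\end{thm}

\subsection{Casson--Gordon signatures and the invariant $\Xi_p$}\label{splitting}

Twisting by a character of finite order does not change the signature of a closed four-manifold \cite[\S14B]{Wa}. By Novikov additivity, for such a character $\beta$ on a four-manifold $Z$, the difference $\sigma(Z)-\sigma_\beta(Z)$ depends only on $\partial Z$ and the restriction of $\beta$ to it. Up to sign convention this is the Casson--Gordon signature. Since $\sigma(W)=\sigma(K)$, the number $\xi_\omega(K,\rho)$ does not depend on $F$.

Let $W_d\to W$ be the $d$-fold cyclic cover given by $\varphi$ modulo $d$. The homology $H_*(W_d;\C)$ is the orthogonal sum of the $H_*(W;\omega)$ with $\omega^d=1$, and $X_d$ is the quotient of $W_d$ by a reflection. The reflection exchanges the summands for $\omega$ and $\bar\omega$. Its fixed part in $H_*(W;\C)$ is $H_*(B^4;\C)$. So in positive degrees $H_*(X_d;\C)$ has one summand $H_*(W;\omega)$ for each conjugate pair of nontrivial $d$-th roots of unity, and the intersection forms agree up to a positive factor. The same reasoning applies to $H_1(\partial X_d;\C)$ and $H_1(X_d,\partial X_d;\C)$. In particular,
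\begin{equation}\label{sums}
\Xi_p=\frac12\sum_{\omega\neq1}\xi_\omega,\qquad \rk H_1(M)=\frac12\sum_{\omega\neq1}\eta_\omega .
\end{equation}
We also use the standard facts that $\chi(W)=2g(F)+1$ and $H_1(W;\Q)=0$.

\section{Colored cobordisms with excess signature}\label{construction}

In this section $\omega\neq1$ is a fixed $p$-th root of unity whose order $n$ is not a prime power. The letter $\zeta$ denotes an arbitrary nontrivial $p$-th root of unity. We call a colored knot \emph{acyclic} if $\eta_\zeta=0$ for all $\zeta$. By duality, $H_*(\Sigma;\zeta)$ then vanishes in all degrees.

\begin{defn}
A \emph{cobordism} from $(K,\rho)$ to $(K',\rho')$ consists of a simply connected four-manifold $Y$ with boundary $-S^3\sqcup S^3$, a surface $C\subset Y$ with boundary $-K\sqcup K'$ which is zero in $H_2(Y,\partial Y)$, and a homomorphism $\pi_1(Y-C)\to D_p$ extending the two colorings. We call $K'$ the \emph{top} knot. We write $E$ for the exterior of $C$, and $W$ for the double cover of $Y$ branched along $C$.
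\end{defn}

\begin{prop}\label{excess}
From every acyclic $p$-colored knot there is a cobordism $(Y,C)$ to an acyclic $p$-colored knot with the same Alexander module, such that $H_2(Y)=0$ and
$$\sigma_\omega(W)=-2g(C)-2 .$$
Given $B>0$, one can also arrange that $\sigma_\zeta(W)\leq-B$ for all $\zeta$.
\end{prop}

The plan is to give $E$ a virtually abelian fundamental group for which $H_1(W;\omega)\cong\C$. Then $H_2(W;\omega)$ has dimension $2g(C)+2$. We make its intersection form negative definite by adding genus and changing the top knot.

\subsection{The group}

Let $G=\langle x\rangle$ be cyclic of order $p$, and let $\DD=G\rtimes\langle\mu\rangle$, where $\mu$ has infinite order and $\mu x\mu^{-1}=x^{-1}$. A coloring and the linking number together map the group of a colored knot or cobordism onto $\DD$, sending some meridian to $\mu$.

Let $V_\zeta$ be the orthogonal representation of $\DD$ on $\R^2=\C$ in which $x$ multiplies by $\zeta$ and $\mu$ acts by complex conjugation. Then $V_\omega$ preserves $L=\Z[\omega]$, and we put
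$$\Gamma=L\rtimes\DD,\qquad \Pi=L\rtimes G .$$
We view each $V_\zeta$ as a representation of $\Gamma$ which is trivial on $L$. The group $\Gamma$ is polycyclic and has no element of order two, and $\mu^2$ is central in it. Recall that for a root of unity $\theta\ne1$, the number $1-\theta$ is an algebraic unit unless the order of $\theta$ is a prime power. Hence $(1-\omega)L=L$, and $\mu$ normally generates $\Gamma$ as well as $\DD$. For either group, every element of the integral augmentation ideal is therefore a sum of terms $\pm u(1-\mu)v$, with $u$ and $v$ in the group.

For commuting $a,b\in\Gamma$, let $a\wedge b\in H_2(\Gamma;\Z)$ be the class of the corresponding torus. Our first lemma verifies Simon's condition \cite{Si} for $\Gamma$ to be the group of a knotted surface.

\begin{lem}\label{H2}
$H_2(\Gamma;\Z)$ is generated by the classes $\mu\wedge c_k$, where $c_k=\omega^k+\omega^{-k}\in L$ and $0\leq k<n$.
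\end{lem}

\begin{proof}
Since $x-1$ acts invertibly on $L$, we have $H_*(G;L)=0$, and so $H_*(\DD;L)=0$. The Wang sequence gives $H_2(\DD;\Z)=0$. Thus $H_2(L)\to H_2(\Gamma)$ is onto, and the classes $\omega^i\wedge\omega^j$ generate $H_2(\Gamma)$. Since $n$ is odd, conjugation by a power of $x$ brings each of them to the form $\omega^k\wedge\omega^{-k}$.

Let $A$ be the quotient of $H_2(\Gamma)$ by the classes $\mu\wedge c_k$. Take a central extension of $\Gamma$ by $A$ whose class evaluates to the quotient map. In this extension, the commutator of lifts of commuting elements $a,b$ is the image of $a\wedge b$. Let $\tilde\mu$ lift $\mu$. The commutator with $\tilde\mu^2$ defines a homomorphism $\Gamma\to A$ which kills $\mu$, so $\tilde\mu^2$ is central.

Let $\tilde a$ lift $\omega^k\in L$. Then $\tilde b=\tilde\mu\tilde a\tilde\mu^{-1}$ lifts $\omega^{-k}$, and conjugation by $\tilde\mu$ takes $\tilde a\tilde b$ to $\tilde b\tilde a$. It also fixes $\tilde a\tilde b$, because this element lifts $c_k$. So $\omega^k\wedge\omega^{-k}$ vanishes in $A$, and $A=0$.
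\end{proof}

\begin{lem}\label{H4}
There is a class $z\in H_4(L;\Z)$ such that $(u,v)\mapsto\langle u\cup\bar v,z\rangle$ is negative definite on the $\omega$-eigenspace and on the $\bar\omega$-eigenspace of $x$ in $H^2(L;\C)$.
\end{lem}

\begin{proof}
The embeddings $u_a\colon\omega\mapsto\omega^a$, for $a\in(\Z/n)^\times$, form a basis of $H^1(L;\C)$, and $\bar u_a=u_{-a}$. The two eigenspaces have as bases the products $u_au_b$ over two-element sets $\{a,b\}$ with $a+b=1$ and $a+b=-1$, respectively.

Define a functional on $H^4(L;\C)$ by giving $u_au_bu_{-a}u_{-b}$ the value $-1$ for each such set, and giving all other basis monomials the value $0$. This product is unchanged by $(a,b)\mapsto(b,a)$ and by $(a,b)\mapsto(-a,-b)$. Moreover $a+b$ and $a-b$ cannot both lie in $\{\pm1\}$, since that would force $2a=0$ or $2b=0$. So the functional is well defined and real. In the given bases, both forms are minus the identity. Definiteness is an open condition, so we may take a nearby rational class and clear denominators.
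\end{proof}

We use the involution $\bar g=g^{-1}$ on $\Q\Gamma$. Put $\eps=1-\frac1p\sum_{i=0}^{p-1}x^i$. Write $\eps=\eps_1+\eps_2$, where $\eps_1\in\Q G$ is the idempotent belonging to the characters of order exactly $n$. These three idempotents are Hermitian and central in $\Q\DD$. Call $P\in\eps\Q\Gamma\eps$ \emph{positive} if $\bar P=P$ and the symmetric matrix $V_\omega(P)$ is positive definite. For example, $\eps_1+\eps_2$ and $\eps_1-\eps_2$ are both positive.

\begin{lem}\label{positive}
Every positive $P$ can be written as
$$P=q_0+\sum_{i=1}^ka_iq_i\bar a_i ,$$
where $a_i\in\Q\Gamma$ and $q_0,\dots,q_k$ are positive elements of $\eps\Q\DD$.
\end{lem}

\begin{proof}
Let $\mathfrak a$ be the kernel of $\Q\Gamma\to\Q\DD$, and let $J\subset\Q\Gamma$ be the two-sided ideal generated by $\eps_2$. We claim that $\mathfrak a^m\subset J$ for some $m$.

It is enough to show that a power of the augmentation ideal of $\C L$ annihilates $R=\C\Pi/(\eps_2)$, which is a finitely generated left $\C L$-module. Suppose not. By the Nullstellensatz, the support of $R$ contains a nontrivial character $\psi\colon L\to\C^\times$. Let $R'$ be the largest quotient of $R$ which is a sum of weight spaces for the $G$-conjugates of $\psi$. It is a nonzero $\Pi$-module whose weight spaces are permuted transitively by $G$. As a $G$-module it is thus induced from the stabilizer $\langle x^d\rangle$ of $\psi$, where $d\mid p$. So the set of eigenvalues of $x$ on $R'$ is stable under multiplication by $d$-th roots of unity.

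Now $\psi$ is trivial on $(1-\omega^d)L$, so the order of $\omega^d$ is $1$ or a prime power. Since $n$ has at least two prime factors, $d$ is divisible by the full power $\ell^a$ of some prime $\ell$ in $n$. Because $\eps_2R'=0$, every eigenvalue has order $1$ or $n$. But multiplying by $\ell^a$-th roots of unity turns the eigenvalue $1$ into one of order $\ell$, and an eigenvalue of order $n$ into one of order $n/\ell^a$. This contradiction proves the claim.

Write $P=P_0+h$ with $P_0\in\eps\Q\DD$ and $h=\bar h\in\mathfrak a\cap\eps\Q\Gamma\eps$. Then $P_0$ is positive, and so is $q_0=P_0-c^2\eps$ for a small rational $c>0$. Truncating the binomial series gives $f\in\Q[t]$ with $f(t)^2\equiv c^2+t$ modulo $t^m$. Put $b=\eps f(h)$. Then
$$P=q_0+b\eps\bar b+j,\qquad j=\bar j\in J .$$
The element $j$ is a sum of terms $u\eps_2\bar v+v\eps_2\bar u$. By polarization it is a sum of terms $\pm w\eps_2\bar w$. Finally, $\pm w\eps_2\bar w=(w\eps_2)(\eps_1\pm\eps_2)\overline{(w\eps_2)}$.
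\end{proof}

\subsection{Moves on cobordisms}

Let $\lambda$ be the equivariant intersection form on $\pi_2(E)$, with $\lambda(us,vs')=u\lambda(s,s')\bar v$. Each sphere in $E$ has two lifts to $W$, and they define classes in $H_2(W;\zeta)$. The representation of $\pi_1(E)$ induced from $\zeta^\varphi$ is $V_\zeta\otimes\C$. So if a family of spheres has intersection matrix $Q$, its lifts have intersection matrix $V_\zeta(Q)$, after a fixed change of basis in each pair.

The next lemma adapts Levine's method \cite{Le} of realizing equivariant linking numbers.

\begin{lem}\label{handles}
Let $(K,\rho)$ be acyclic, and let $m$ be a meridian mapping to $\mu$. Let $\gamma$ be an element of the second commutator subgroup of $\pi_1(S^3-K)$ which is a product of conjugates of $m^{\pm2}$. Let $q=\bar q\in2\Z\DD\cap\eps\Q\DD$. One can attach two $2$-handles to $(S^3,K)\times[0,1]$, along a $0$-framed Hopf link disjoint from $K$, to obtain a cobordism $T(\gamma,q)$ from $K$ to a colored knot $K'$ with the following properties.
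\begin{enumerate}
\item The group of $K'$ maps onto $\pi_1(E)$, and $K$ and $K'$ have isomorphic Alexander modules.
\item The form on $H_2(W;\zeta)\cong\C^4$ is $A_\zeta-\bigl(V_\zeta(q)\oplus V_\zeta(q)\bigr)$, where $A_\zeta$ does not depend on $q$. If it is nonsingular for all $\zeta$, then $K'$ is acyclic.
\item If $\gamma=1$, then $\pi_1(E)=\pi_1(S^3-K)$, and $H_2(W;\zeta)$ is spanned by the lifts of two spheres $e,f$ in $E$. Over $\Z\DD$ they satisfy $\lambda(e,e)=\lambda(f,f)=-q$ and $\lambda(e,f)=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Represent $\gamma$ by a curve in $S^3-K$, and change its self-crossings until it is unknotted in $S^3$. Together with a small meridian it forms a Hopf link. Both components map trivially to $\DD$.

We modify a component as follows. Take a small ball meeting $K$ in a trivial arc, and push two fingers of the component into it along chosen paths. Replace the three resulting strands by the Borromean pure braid $[A_{12},A_{23}]^{\pm1}$, where $K$ is the first strand. This braid becomes trivial when any one strand is deleted. So neither the knot $K$ nor the isotopy class of the framed link in $S^3$ changes.

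The modification is undone by two crossing changes of opposite signs between the fingers. The two double points of this homotopy have group elements $uv$ and $u\mu v$, where $u,v\in\DD$ can be prescribed by choosing the paths. So the equivariant self-intersection changes by $w+\bar w$, where $w=\pm u(1-\mu)v$ and either sign is available. Since $-q/2$ has augmentation zero, a sequence of such moves changes it by $-q$. Do this to both components and attach the handles. The new boundary is $S^3$, and $K'$ is the image of $K$ in it.

The exterior $E$ is obtained from the exterior of either knot by attaching two $2$-handles. This gives the first claim in (1). Both attaching circles are null-homologous in the infinite cyclic cover, and $q$ maps to zero in $\Z[t^{\pm1}]$. With coefficients in that ring, $H_1(E)$ is therefore the Alexander module of $K$, and $H_2(E)$ is free with form $\left(\begin{smallmatrix}*&1\\1&0\end{smallmatrix}\right)$. This invertible matrix represents $H_2(E)\to H_2(E,S^3-K')$, so $H_1(E)$ is also the Alexander module of $K'$.

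The manifold $W$ is obtained from $\Sigma\times[0,1]$ by attaching four $2$-handles along null-homotopic circles. Close up their cores using the homotopies above, followed by null-homotopies for the unmodified link. This gives the matrix in (2), whose cokernel is $H_1(\Sigma';\zeta)$ for the double branched cover $\Sigma'$ of $K'$. If $\gamma=1$, start with a Hopf link in a small ball. The cores then close up to spheres in $E$, which proves (3).
\end{proof}

\begin{defn}
A \emph{$\Gamma$-cobordism} is a cobordism between acyclic knots, together with an isomorphism $\pi_1(E)\cong\Gamma$ which lifts the coloring, carries the group of the top knot onto $\DD$, and sends one of its meridians to $\mu$. Let $\mathcal S\subset H_2(W;\omega)$ be the span of the lifts of spheres in $E$. The $\Gamma$-cobordism is \emph{full} if $\mathcal S$ contains a maximal positive definite subspace of $H_2(W;\omega)$. We denote the dimension of such a subspace by $b^+$.
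\end{defn}

For a $\Gamma$-cobordism, the double cover $\widetilde E$ of $E$ has group $\Pi\times\langle\mu^2\rangle$, and $\pi_1(W)=\Pi$. Hence
$$H_1(W;\omega)=H_1(\Pi;\omega)=L\otimes_{\Z G}\C\cong\C .$$
The ends are acyclic, so the form on $H_2(W;\omega)$ is nonsingular and $H_3(W;\omega)\cong\C$. If $H_2(Y)=0$, then $\chi(W)=2g(C)$, and
\begin{equation}\label{dimension}
\dim H_2(W;\omega)=2g(C)+2 .
\end{equation}

We use three moves on $\Gamma$-cobordisms.

{\bf (T)} Take the connected sum of $C$ with an unknotted torus. This adds two spheres $a,b$ to $E$, orthogonal to the old ones, with $\lambda(a,a)=\lambda(b,b)=0$ and $\lambda(a,b)=1-\mu$; see \cite[\S6]{CP}. It replaces $W$ by $W\#(S^2\times S^2)$, and the lifts of $a$ and $b$ span the new summand. So $b^+$ increases by $1$.

{\bf (U)} Stack on top a cobordism $T(1,q)$ whose forms in Lemma~\ref{handles}(2) are nonsingular. For a given positive $q_0\in\eps\Q\DD$, we may take $q=N^2q_0$ for any sufficiently large and divisible integer $N$. Indeed, the determinants of these forms are polynomials in $N$ which do not vanish at $N=0$. For large $N$ the new summand of $H_2(W;\omega)$ is negative definite, so $b^+$ is unchanged.

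{\bf (S)} Suppose that $e_1,f_1,\dots,e_k,f_k\in\pi_2(E)$ satisfy $\lambda(e_i,e_j)=\lambda(f_i,f_j)=0$ and $\lambda(e_i,f_j)=\delta_{ij}$. The hyperbolic embedding theorem \cite{FQ}, \cite[\S2.1]{PRT} says that an oriented four-manifold $E$ with good fundamental group, containing such classes, is homeomorphic to a connected sum $E'\#k(S^2\times S^2)$. Solvable groups are good. Replace $E$ by $E'$ and glue back the neighborhood of $C$. This removes $k$ summands $S^2\times S^2$ from $Y$ and $2k$ from $W$. So $b^+$ decreases by $2k$.

Each move yields a $\Gamma$-cobordism and preserves the Alexander module of the top knot. Moves (T) and (U) keep the old spheres and add to $H_2(W;\omega)$ an orthogonal summand contained in $\mathcal S$. Move (S) removes the same orthogonal summand from $H_2(W;\omega)$ and from $\mathcal S$. So all three preserve fullness. Only (U) changes the signatures $\sigma_\zeta(W)$.

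\subsection{The construction}

\begin{proof}[Proof of Proposition~\ref{excess}]
Steps 1 to 3 take place in the smooth category and produce a full $\Gamma$-cobordism.

\emph{Step 1: the class of the branching surface.}
Consider any cobordism between acyclic knots. The covering involution of $W$ fixes the preimage of $C$ pointwise and negates $\varphi$. Since $p$ is odd, $\varphi$ vanishes on that surface, which therefore defines a class
$$[C]\in H_2(W,\partial W;\omega)\cong H_2(W;\omega).$$
As an absolute class it is represented by the surface together with twisted $2$-chains in $\partial W$. The normal Euler number relative to the longitudes is zero, because $C$ is null-homologous in $Y$. So $[C]\cdot[C]$ is computed from twisted linking numbers in $\partial W$, and it depends only on the two colored knots.

Choose $y\in\pi_1(S^3-K)$ mapping to $x\in\DD$, and put
$$\gamma=[y,[y,m^2]]=(y^2m^2y^{-2})(ym^{-2}y^{-1})\,m^2\,(ym^{-2}y^{-1}).$$
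Since $y$ lies in the commutator subgroup, Lemma~\ref{handles} applies. We start with $T(\gamma,2Np\eps)$, where $N$ is so large that all the forms in Lemma~\ref{handles}(2) are negative definite. Its top knot is acyclic. The expression for $\gamma$ shows that a lift of the first core closes up to a sphere whose twisted intersection with $[C]$ is $(\omega-1)^2$, up to a root of unity. Hence $[C]\neq0$, and so $[C]\cdot[C]<0$. This inequality persists in Steps 2 and 3, where the ends do not change.

\emph{Step 2: the fundamental group.}
We have a map $\pi_1(E)\to\DD\subset\Gamma$. Take the connected sum of $E$ with $S^1\times S^3$, and send the new generator to $1\in\Z[\omega]=L$. The map to $\Gamma$ is now onto. Since $\Gamma$ is finitely presented, surgery on finitely many circles in the interior of $E$ makes it an isomorphism. We frame the circles so that $Y$ remains spin. The new $Y$ has signature zero. It is simply connected because $\mu$ normally generates $\Gamma$, and $C$ is null-homologous because $\mu$ has infinite order in $H_1(\Gamma)$.

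For each $0\leq k<n$, attach an orientable tube to $C$ along an arc representing $c_k$. This imposes the relation $[\mu,c_k]=1$ on the group \cite{Bo}, and that relation already holds. We now have a $\Gamma$-cobordism in which $\partial E$ contains a torus $T_k$ representing $\mu\wedge c_k$, namely the normal circle bundle over a curve running through the tube. Each $T_k$ bounds a solid torus in $Y$. Its preimage bounds a solid torus in $W$ on which $\varphi$ vanishes.

\emph{Step 3: fullness.}
A class $u\in H^2(\Pi;\omega)$ pulls back to $H^2(W;\omega)\cong H^2(W,\partial W;\omega)$. Let $u^*\in H_2(W;\omega)$ be its Poincar\'e dual. We pull the intersection form back to $H^2(\Pi;\omega)\oplus\C$ along $(u,t)\mapsto u^*+t[C]$. Restriction to $L$ identifies $H^2(\Pi;\omega)$ with one of the eigenspaces in Lemma~\ref{H4}.

Represent the class $z$ of that lemma by a disjoint union of four-tori mapping to $BL$. Take the connected sum of $E$ with $N$ copies of each torus, and restore $\pi_1(E)=\Gamma$ by spin surgeries on circles. The signature of $Y$ is still zero. Each torus appears twice in $W$, and the two maps to $BL$ differ by the action of $\mu$. By bordism invariance, the pulled-back form changes only on the first summand, where we add
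$$N\langle u\cup\bar v,\,z+\mu_*z\rangle .$$
This is negative definite, since $\mu$ exchanges the two eigenspaces. As $[C]\cdot[C]<0$, the whole pulled-back form is negative definite for large $N$. So the classes $u^*$ and $[C]$ span a negative definite subspace $\mathcal N\subset H_2(W;\omega)$.

To prove fullness it suffices to show that $\mathcal N^\perp\subset\mathcal S$. Let $\alpha\in\mathcal N^\perp$. By the Thom isomorphism, the map $H_2(W;\omega)\to H_2(W,\widetilde E;\omega)\cong\C$ is intersection with $[C]$. So $\alpha$ comes from a class $\tilde\alpha\in H_2(\widetilde E;\omega)$. Consider the image of $\tilde\alpha$ in
$$H_2(\Pi\times\langle\mu^2\rangle;\omega)=H_2(\Pi;\omega)\oplus H_1(\Pi;\omega).$$
Its first component vanishes, because $\alpha$ is orthogonal to every $u^*$. The preimage of $T_0$ has first component zero. Its second component is, up to a nonzero factor, the class of $c_0=2\in L$, which spans $H_1(\Pi;\omega)$. This torus is null-homologous in $W$. After subtracting a multiple of it, we may thus assume that the image of $\tilde\alpha$ is zero. By the Hopf exact sequence, $\tilde\alpha$ is then a combination of spheres, and $\alpha\in\mathcal S$.

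\emph{Step 4: removing the homology of $Y$.}
The intersection form of $Y$ is even and unimodular of signature zero. So $H_2(Y)$ has a basis whose intersection matrix $H$ is a sum of hyperbolic planes. The map $H_2(E)\to H_2(Y)$ is onto and kills the tori $T_k$, which generate $H_2(\Gamma)$ by Lemma~\ref{H2}. By the Hopf sequence, the basis is represented by spheres $s_i$ in $E$.

Since $\Gamma$ has no element of order two, we can write $(\lambda(s_i,s_j))=H+A+\bar A^{T}$, where the entries of $A$ lie in the augmentation ideal of $\Z\Gamma$. Write each $A_{ij}$ as a sum of terms $\pm u(1-\mu)v$. For each term, apply (T), add $\mp ua$ to $s_i$, and add $v^{-1}b$ to $s_j$. This cancels the term and its conjugate, and changes nothing else. In the end the spheres have intersection matrix $H$. Applying (S) gives a full $\Gamma$-cobordism with $H_2(Y)=0$.

\emph{Step 5: making the form negative definite.}
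We first show that, for any Hermitian $q\in\eps\Q\DD$, two moves (T) provide classes $s^+,s^-\in\pi_2(E)\otimes\Q$, orthogonal to the old spheres, with
\begin{equation}\label{pair}
\lambda(s^+,s^+)=q,\qquad\lambda(s^-,s^-)=-q,\qquad\lambda(s^+,s^-)=0 .
\end{equation}
Call the new spheres $a,b,a',b'$. The element $\delta=x-x^{-1}$ anticommutes with $\mu$ and is invertible in $\eps\Q G$. The classes $\alpha=\delta a+a'$ and $\beta=b+\bar\delta b'$ have zero self-intersection, and
$$\lambda(\alpha,\beta)=\delta(1-\mu)+(1-\mu)\delta=2\delta .$$
So $s^\pm=\frac14q\delta^{-1}\alpha\pm\beta$ satisfy \eqref{pair}.

Applying (T) once if necessary, we may assume that $b^+$ is even. Suppose that $b^+\geq2$. By fullness there are spheres $s_j$ with intersection matrix $Q$ such that the real symmetric matrix $V_\omega(Q)$ is positive definite on some plane. The set $V_\omega(\eps\Q\DD)$ is dense in the real $2\times2$ matrices. So there is a combination $s$ of the $s_j$, with coefficients in $\eps\Q\DD$, for which $\lambda(s,s)$ is positive. By Lemma~\ref{positive},
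$$\lambda(s,s)=q_0+\sum_{i=1}^ka_iq_i\bar a_i$$
with all $q_i\in\eps\Q\DD$ positive.

Use $2k$ moves (T) to obtain classes $s_i^\pm$ as in \eqref{pair} for $q_1,\dots,q_k$, and put
$$s_0^+=s+\sum_{i=1}^ka_is_i^- .$$
Then $s_0^+,\dots,s_k^+$ are pairwise orthogonal, and $\lambda(s_i^+,s_i^+)=q_i$. Choose $N$ sufficiently large and divisible; in particular, each $Ns_i^+$ should come from $\pi_2(E)$. Apply (U) with $q=N^2q_i$ for each $i=0,\dots,k$, and let $e_i,f_i$ be the new spheres. The classes
$$e_i'=e_i+Ns_i^+,\qquad f_i'=f_i+\tfrac12N^2q_i\,e_i'$$
satisfy the hypothesis of (S). After that move we again have a full $\Gamma$-cobordism with $H_2(Y)=0$. The total change in $b^+$ is $2k-2(k+1)=-2$. Repeating this, we reach $b^+=0$, and then \eqref{dimension} gives $\sigma_\omega(W)=-2g(C)-2$.

\emph{Step 6: the other signatures.}
Use two moves (T) to obtain $s^+$ with $\lambda(s^+,s^+)=\eps$. Apply (U) with $q=N^2\eps$, and apply (S) to the pair $e',f'$ formed as in Step~5. The conditions $H_2(Y)=0$ and $b^+=0$ are preserved. Since $V_\zeta(\eps)$ is the identity for every $\zeta$, each $\sigma_\zeta(W)$ decreases by $4$. Repeating this proves the last assertion.
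\end{proof}

\section{Proofs of Theorems~\ref{bound}, \ref{failure} and \ref{gaps}}\label{proofs}

Let $Z$ be a connected four-manifold with connected boundary, and let $\beta$ be a character of $\pi_1(Z)$ of finite order which is nontrivial on $\pi_1(\partial Z)$. With coefficients twisted by $\beta$, put $b_i=\dim H_i(Z)$, $\eta=\dim H_1(\partial Z)$ and $h=\dim H_1(Z,\partial Z)$. Let $\nu$ be the nullity of the intersection form. The exact sequence
$$H_2(Z)\to H_2(Z,\partial Z)\to H_1(\partial Z)\to H_1(Z)\to H_1(Z,\partial Z)\to0$$
gives $b_1=\eta+h-\nu$. Also $b_0=b_4=0$, and $b_3=h$ by duality. So the rank of the intersection form is
\begin{equation}\label{rank}
b_2-\nu=\chi(Z)+\eta+2h-2\nu .
\end{equation}
The homotopy ribbon hypothesis serves to make $h$ vanish. The next lemma achieves this by changing $\beta$ away from the boundary. The determinant computation in its proof is the one used in the group-theoretic proof of the principal ideal theorem \cite{AT}.

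\begin{lem}\label{change}
Suppose that $\beta$ has prime power order. If $H_1(Z,\partial Z;\Q)=0$, or if $\pi_1(Z)$ is not large, then $|\sigma_\beta(Z)|\leq\chi(Z)+\eta$.
\end{lem}

\begin{proof}
Let $H=H_1(Z,\partial Z;\Z)$. If $\psi$ is a character of $H$ of finite order, then $\beta\psi$ agrees with $\beta$ on $\partial Z$. So $\sigma_{\beta\psi}(Z)=\sigma_\beta(Z)$ by Section~\ref{splitting}. By \eqref{rank}, it suffices to find $\psi$ such that $h=0$ for $\beta\psi$.

Suppose that $H$ is finite. Choose $y_1,\dots,y_k$ which generate $\pi_1(Z)$ together with the image of $\pi_1(\partial Z)$. Choose relations $r_1,\dots,r_k$ among these generators whose exponent vectors in the $y_j$ form a basis for the kernel of $\Z^k\to H$. Let $A=(\partial r_i/\partial y_j)$ be the matrix of Fox derivatives. Let $\Delta_1\in\Z[H]$ be the determinant of the image of $A$ under $g\mapsto[g]$. Let $\Delta_\beta\in\C[H]$ be the determinant of its image under $g\mapsto\beta(g)[g]$.

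Over $\Z[H]$, the matrix $A$ annihilates the column $([y_j]-1)_j$. Hence $\Delta_1([y_j]-1)=0$ for all $j$, and $\Delta_1$ is an integer multiple of $\sum_{a\in H}a$. Its augmentation is $\pm|H|$, so $\Delta_1=\pm\sum_{a\in H}a$. The values of $\beta$ are powers of a root of unity $\theta$ whose order is a power of a prime $\ell$. Under the ring map $\Z[\theta]\to\Z/\ell$ with $\theta\mapsto1$, the element $\Delta_\beta$ becomes the reduction of $\Delta_1$, which is not zero. So $\Delta_\beta\neq0$, and some character $\psi$ of $H$ has $\psi(\Delta_\beta)\neq0$.

Now $H^1(Z,\partial Z;\beta\psi)$ consists of the crossed homomorphisms $c$ which vanish on $\pi_1(\partial Z)$. For such $c$, the invertible matrix $(\beta\psi)(A)$ annihilates the column $(c(y_j))_j$. So $c=0$, and $h=0$.

Suppose instead that $H$ is infinite and $\pi_1(Z)$ is not large. Choose a surjection $\phi\colon H\to\Z$. A finitely presented group is large if it has a homomorphism to $\Z$ whose kernel has infinite rational first Betti number; this is due to Howie, see \cite[Corollary~2.2]{Bu}. Applied to $\ker\beta$, it shows that the first homology of $Z$ with coefficients in $\C[t^{\pm1}]$, twisted by $\beta t^\phi$, is finite-dimensional. Hence $H_1(Z;\beta\theta^\phi)=0$ for all but finitely many roots of unity $\theta$. Since $h\leq b_1$, we may take $\psi=\theta^\phi$.
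\end{proof}

\begin{proof}[Proof of Theorem~\ref{bound}]
Write $g=g(F)$ and $h_\omega=\dim H_1(W,\Sigma;\omega)$, so that $h_1=0$.

{\it (A)} If $\omega$ has prime power order, Lemma~\ref{change} applied to $W$ gives $|\xi_\omega|\leq2g+1+\eta_\omega$, which is \eqref{fine}. If $F$ is homotopy ribbon, then $\pi_1(\Sigma)\to\pi_1(W)$ is onto. So $h_\omega=0$ for all $\omega$, and \eqref{fine} follows from \eqref{rank}.

{\it (B)} Let $d\mid p$, and suppose that $\omega^d\neq1$ has prime power order. The restriction of $\omega^\varphi$ to $W_d$ then has prime power order. Its induction back to $W$ is the sum of the characters $(\omega\theta)^\varphi$ with $\theta^d=1$. The boundary of $W_d$ is connected, and $\chi(W_d)=d(2g+1)$. So Lemma~\ref{change} gives
\begin{equation}\label{coset}
\Bigl|\sum_{\theta^d=1}\xi_{\omega\theta}\Bigr|\leq\sum_{\theta^d=1}(2g+1+\eta_{\omega\theta}),
\end{equation}
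provided that $h_\theta=0$ for all $\theta$ with $\theta^d=1$, or that $\pi_1(W_d)$ is not large.

Suppose that $H_1(X_d,\partial X_d;\Q)=0$ and that $p/d$ is $1$ or a prime power. Then $h_\theta=0$ whenever $\theta^d=1$. For the nontrivial such $\theta$, \eqref{rank} gives $|\xi_\theta|\leq2g+1+\eta_\theta$. The $p$-th roots of unity with $\omega^d\neq1$ fall into cosets to which \eqref{coset} applies. Adding these inequalities and using \eqref{sums}, we obtain
$$2|\Xi_p|\leq(p-1)(2g+1)+2\rk H_1(M),$$
which is \eqref{CKbound}. When $p$ is a prime power, we take $d=1$.

Suppose that $\pi_1(B^4-F)$ is not large. Then no $\pi_1(W_d)$ is large, since each is a quotient of a subgroup of finite index. Choose divisors $1=d_0\mid d_1\mid\dots\mid d_k=p$ with prime successive ratios. The $d_{i+1}$-th roots of unity which are not $d_i$-th roots fall into cosets to which \eqref{coset} applies with $d=d_i$. We add the inequalities as before.

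{\it (C)} The forms on the spaces $H_2(W;\omega)$ with $\omega\neq1$ are all definite of the same sign. By \eqref{rank}, the numbers $\xi_\omega$ have a common sign, and
$$|\xi_\omega|=2g+1+\eta_\omega+2h_\omega .$$
If $h$ vanishes at the $d_i$-th roots of unity, then \eqref{coset} with $d=d_i$ forces it to vanish at the $d_{i+1}$-th roots. By induction, $h_\omega=0$ for all $\omega$. So $H_1(X,M;\Q)=0$, and equality holds in \eqref{fine} for every $\omega$ and in \eqref{CKbound}. Finally, take $\omega$ of prime order. By (A), every colored surface for $(K,\rho)$ has genus at least $(|\xi_\omega|-\eta_\omega-1)/2=g$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{failure}]
Write $p=2k+1$. Let $K_0$ be the two-bridge knot which bounds the plumbing of two unknotted annuli with Seifert matrix
$$A=\begin{pmatrix}k&1\\0&-k-1\end{pmatrix}.$$
Its double branched cover is a lens space of order $p^2$. So $K_0$ has a $p$-coloring $\rho_0$, unique up to automorphisms of $D_p$, and it is acyclic. The class $v=(1,1)^T$ satisfies $(A+A^T)v=(p,-p)^T$, so it is the class of a mod $p$ characteristic knot. By \cite[Theorem~1.1]{KO}, the coloring extends over an oriented surface in $B^4$ if and only if $v^T(A+A^T)v\equiv0$ modulo $p^2$. Here that number is zero. Let $F_0$ be a colored surface for $(K_0,\rho_0)$.

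Apply Proposition~\ref{excess} $j$ times in succession, and glue the resulting cobordisms to $(B^4,F_0)$. The union of the ambient manifolds is contractible with boundary $S^3$, so it is homeomorphic to $B^4$ \cite{FQ}. We obtain a colored surface $F_j$ for an acyclic colored knot $(K_j,\rho_j)$. By \eqref{sums}, the irregular dihedral cover of $K_j$ is a rational homology sphere. Additivity of the signature gives
$$\xi_\omega(K_j,\rho_j)-2g(F_j)=\xi_\omega(K_0,\rho_0)-2g(F_0)+2j .$$
For large $j$ the right-hand side is at least $2r+1$, and $(K_j,\rho_j)$ is the required knot.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{gaps}]
Take $\omega$ of order $p$, and let $(K,\rho)=(K_j,\rho_j)$ be as in the previous proof. By choosing $B$ large in the last application of Proposition~\ref{excess}, we may assume that $\xi_\zeta(K,\rho)\geq2r+1$ for all $\zeta\neq1$.

The knot $K$ has the Alexander module of $K_0$. So $H_1(\Sigma)\cong\Z/p^2$, and $\rho$ is the only $p$-coloring up to automorphisms of $D_p$. The Alexander polynomial of $K$ has degree two. By Feller's theorem \cite{Fe}, this degree is an upper bound for $2g_4(K)$, so $g_4(K)\leq1$.

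Theorem~\ref{bound}(A), applied to a root of unity of prime order, gives $g_p(K)\geq r$. Its homotopy ribbon case, applied to $\omega$, gives
$$\mathfrak g_p(K)\geq\frac{|\xi_\omega(K,\rho)|-1}{2}\geq g_p(K)+r .$$

It remains to see that $\mathfrak g_p(K)$ is finite. The group $\pi_1(B^4-F_j)$ is generated by finitely many meridians. Since $\rho$ is onto, each of them has the same color as some meridian of $K$. For each generator, attach an orientable tube to $F_j$ which identifies it with such a meridian. The coloring extends over the new surface, and its group is generated by meridians of $K$. This surface is homotopy ribbon.
\end{proof}

\end{document}
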